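# The subhomogeneous dimension of $C(X)\otimes\mathcal Z$ and related algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact metrizable space $X$ and every unital $\mathcal Z$-stable C\*-algebra $A$, we determine the least dimension of subhomogeneous algebras that locally approximate $C(X)$ inside $C(X,A)$. It is a K-theoretic dimension of $X$, depending on $A$ only through $(K_0(A),[1_A])$. We also determine the least dimension needed to approximate all of $C(X,A)$ when $A$ is $\mathcal Z$ or a UHF algebra. For the universal UHF algebra it is the rational cohomological dimension of $X$. For $\mathcal Z$ it is $\dim X$ when $1\le\dim X\le5$, but it can be smaller in dimension 6, and it is 2 for a certain infinite-dimensional $X$.

## 1. Introduction

A *compactum* is a compact metrizable space. The *dimension* of a subhomogeneous algebra means its topological dimension. This equals its decomposition rank [Wi] and does not increase in quotients or corners. For a compactum $X$ and unital C\*-algebras $A$ and $B$, define:

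- $d(X;A)$: the least $n$ such that $C(X)\otimes1_A$ is locally approximated in $C(X,A)$ by subhomogeneous subalgebras of dimension at most $n$;
- $\operatorname{sd}B$: the least $n$ such that $B$ is locally approximated by subhomogeneous subalgebras of dimension at most $n$.

Both may be infinite. Clearly $d(X;A)\le\dim X$ and $d(X;A)\le\operatorname{sd}C(X,A)$.

### Previous results

Kirchberg and Rørdam [KR] proved that $d(X;\mathcal O_2)\le1$. Tikuisis [Ti, Theorem 1.1] proved that $d(X;A)\le n-1$ for *all* $n$-dimensional $X$ if and only if the inclusion $C(S^{n-1})\to C(S^{n-1},A)$ lifts to $C(D^n,A)$. When $A\cong A\otimes A$, he showed that this bound then holds for all $X$. He deduced that $\operatorname{sd}C(D^n,A)\ge n$ when $A$ is UHF or $\mathcal Z$.

To my knowledge this is still the best general result on these invariants. It does not compute them for an individual space, and it does not decide when the lift exists.

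Related dimension reduction theorems are known for AH algebras with the ideal property [GJLP] and for $C(X)\otimes\mathcal W$, where $\mathcal W$ has trivial K-theory [Sa]. The decomposition rank of $C(X,\mathcal Z)$ is at most 2 [TiW, ENST], but this gives no upper bound for $\operatorname{sd}$.

### New results

Let $\beta_N$ be a generator of $\tilde K^N(S^N)$. For a locally compact space $O$, write $O^+$ for its one-point compactification and $K^*(O)=K_*(C_0(O))$.

**Definition.** Let $G$ be an abelian group and $g\in G$. Let $\kappa(X;G,g)$ be the least $n\ge0$ with the following property, or $\infty$ if there is none. For every $k\geq 0$, every compact polyhedron $P$ with $\dim P\le k$, every open $O\subset X\times P$, and every based map $h:O^+\to S^{n+k+1}$,
$$h^*\beta_{n+k+1}\otimes g=0\quad\text{in }K^*(O)\otimes G .$$
The property for $n$ implies the property for $n+1$.

In Theorems A–C, $X$ is a compactum with $1\le\dim X\le\infty$.

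**Theorem A.** *For every unital C\*-algebra $A\neq 0$,*
$$d(X;A)\ \ge\ \max\{1,\ \kappa(X;K_0(A),[1_A])\}.$$
*Equality holds if $A$ is $\mathcal Z$-stable.*

No simplicity, nuclearity or UCT assumption is made. In particular, for $\mathcal Z$-stable $A$ and $n\ge2$, the conditions of Tikuisis's theorem hold exactly when $[1_A]=0$. Indeed, the interior of $D^n$ shows that this is necessary. Conversely, $[1_A]=0$ gives $d(X;A)\le1$ for every $X$, without assuming $A\cong A\otimes A$.

**Theorem B.** *Let $A$ be $\mathcal Z$ or a simple unital infinite-dimensional AF algebra. Then*
$$\operatorname{sd}C(X,A)=\max\Big\{1,\ \sup_{g\in K_0(A)}\kappa(X;K_0(A),g)\Big\}.$$
*In particular, $\operatorname{sd}C(X,\mathcal Z)=d(X;\mathcal Z)$.*

Let $\mathcal Q$ be the universal UHF algebra, and let $\dim_{\mathbb Q}$ denote rational cohomological dimension.

**Theorem C.**

1. *$\operatorname{sd}C(X,\mathcal Q)=\dim_{\mathbb Q}X$. Moreover, $d(X;A)\ge\dim_{\mathbb Q}X$ whenever $[1_A]$ has infinite order.*
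2. *If $\dim X\le5$, then $\operatorname{sd}C(X,\mathcal Z)=\dim X$. There is a 6-dimensional $X$ with $\operatorname{sd}C(X,\mathcal Z)=5$.*
3. *There is an infinite-dimensional $X$ with $\operatorname{sd}C(X,\mathcal Z)=2$. The value 1 does not occur when $\dim X\ge2$.*

Since $d(X;\mathbb C)=\dim X$, these examples show that $\mathcal Z$-stability cannot be dropped from Theorem A.

The abstract of [Ti] says that $C(X,U)$, for $U$ UHF, is not an inductive limit of subhomogeneous algebras of dimension less than $\dim X$. That paper proves this for discs. For general compacta it is false. There are compacta of every dimension $2,3,\dots,\infty$ with $\dim_{\mathbb Q}X=1$, starting with the Pontryagin surfaces [Dr]. For these, $C(X,\mathcal Q)$ is an inductive limit of one-dimensional building blocks (§7.1).

The analytic input is Bott periodicity for genuine \*-homomorphisms. Write $\Sigma^k=C_0(\mathbb R^k)$ and $\Sigma=\Sigma^1$, and let $[C,B]$ denote homotopy classes of \*-homomorphisms.

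**Theorem D.** *The algebras $\Sigma\otimes\mathcal Z$ and $\Sigma^3\otimes\mathcal Z$ are homotopy equivalent. If $A$ is $\mathcal Z$-stable and $n,k\ge1$, then*
$$[\Sigma^n,\Sigma^k\otimes A]\to K_n(\Sigma^k\otimes A),\qquad\phi\mapsto\phi_*\beta_n,$$
*is a bijection.*

With matrix algebras in place of $\mathcal Z$ one obtains connective K-theory, and periodicity fails; see [DN, HP].

The naturality argument in §3 is adapted from Dadarlat and Loring's work on asymptotic morphisms [DL]. The use of a dual polyhedron in §5 is a form of Alexander duality familiar in dimension theory. The spaces in §7 are built by the methods of Pontryagin, Dranishnikov [Dr], Dydak–Walsh [DyW] and Levin [Le].

## 2. Quoted results

Tensor products are minimal. Let $\mathcal U(B)$ be the group of unitaries in $1+B$ in the unitization of $B$, so that $\mathcal U(B)=\operatorname{Hom}(\Sigma,B)$.

**(T1)** [Ti, Proposition 3.2]. The number $d(X;A)$ is unchanged if only commutative approximants are allowed. If $d(X;A)\le n$, then every open cover of $X$ has a subordinate finite partition of unity in $C(X,A)$ consisting of commuting positive elements, any $n+2$ of which have product zero.

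**(T2)** [Ji, Theorem 2.8 and its nonunital version at the end of §2]; see also [Hu]. If $B$ is $\mathcal Z$-stable, then $\pi_0\,\mathcal U(B)\to K_1(B)$ is bijective. Consequently $\pi_k\,\mathcal U(B)=K_1(\Sigma^k\otimes B)$.

**(T3)** [JS; DW, Theorem 2.2; ToW]. We have $\mathcal Z\cong\mathcal Z\otimes\mathcal Z\cong\mathcal Z^{\otimes\infty}$, and any two unital endomorphisms of $\mathcal Z$ are homotopic. Hereditary subalgebras of separable $\mathcal Z$-stable algebras are $\mathcal Z$-stable. The AF algebras in Theorem B are $\mathcal Z$-stable.

**(T4)** A special case of [CGSTW, Corollary C]. Let $C$ be unital, separable and nuclear, with the UCT, a faithful tracial state, and $K_0(C)=\mathbb Z[1]$. Let $B$ be unital, simple, separable, nuclear and $\mathcal Z$-stable. Then every homomorphism $K_1(C)\to K_1(B)$ is induced by a unital embedding $C\to B$.

**(T5)** The Künneth theorem [Sc]. The product map $K^*(O)\otimes K_0(A)\to K_*(C_0(O)\otimes A)$ is injective.

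## 3. Proof of Theorem D

Put $\mathsf H(C,B)=[C,B\otimes\mathcal Z]$. Compose and tensor such classes using a fixed isomorphism $\mathcal Z\otimes\mathcal Z\cong\mathcal Z$. By (T3), this defines a symmetric monoidal category with identities $b\mapsto b\otimes1$. An isomorphism $C\cong B$ in $\mathsf H$ gives a homotopy equivalence $C\otimes\mathcal Z\simeq B\otimes\mathcal Z$. If $B$ is $\mathcal Z$-stable, then $\mathsf H(C,B)=[C,B]$.

K-theory is a functor on $\mathsf H$, and by (T2),
$$\mathsf H(\Sigma,B)=K_1(B).\tag{3.1}$$

**Step 1: the corner embedding $j:\Sigma\to\Sigma\otimes M_r$ is invertible in $\mathsf H$.**

Since $\mathcal Z$ contains a copy of $C_0(0,1)\otimes M_r$, it has a nonzero hereditary subalgebra of the form $E\otimes M_r$. The algebra $E=E\otimes e_{11}$ is $\mathcal Z$-stable, and its inclusion in $\mathcal Z$ is a K-theory isomorphism. By (T2), there is $\delta:\Sigma\to\Sigma\otimes E$ whose composite into $\Sigma\otimes\mathcal Z$ is the identity of $\Sigma$ in $\mathsf H$.

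Thus $\gamma=\delta\otimes\mathrm{id}_{M_r}\in\mathsf H(\Sigma\otimes M_r,\Sigma)$ satisfies $\gamma j=1$. The two corner embeddings $M_r\to M_r\otimes M_r$ are homotopic, so also
$$j\gamma=(\gamma\otimes1_{M_r})(j\otimes1_{M_r})=1 .$$

Call $B$ a *suspension* if $B=B'\otimes\Sigma$. Its corner embeddings are then invertible, so block sum defines an addition on $\mathsf H(C,B)$. This is an abelian group: if $\rho$ is the reflection of $\Sigma$, then $\mathrm{id}\oplus\rho:\Sigma\to M_2(\Sigma)$ is null-homotopic.

Composition and tensor product are additive. By the usual rotation homotopy, the sum of two maps with orthogonal ranges represents their block sum. Hence addition agrees with concatenation of loops, and
$$\mathsf H(C_1\oplus C_2,B)=\mathsf H(C_1,B)\oplus\mathsf H(C_2,B).\tag{3.2}$$

**Step 2: a natural Bott map.**

Let $p\in C(S^2,M_2)$ be the Bott projection. For a suspension $B$, put
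$$\zeta_B=[b\mapsto b\otimes p]-[b\mapsto b\otimes1]\in\mathsf H(B,B\otimes C(S^2)).$$
Each term is natural for *all* $\mathsf H$-morphisms between suspensions, so $\zeta$ is natural too.

Let $i_B:B\otimes\Sigma^2\to B\otimes C(S^2)$ be the inclusion. By (3.1), $\zeta_\Sigma=i_\Sigma\eta$ for some $\eta\in\mathsf H(\Sigma,\Sigma^3)$ inducing an isomorphism on $K_1$. For $B=B'\otimes\Sigma$, put $\eta_B=1_{B'}\otimes\eta$. Then $\zeta_B=i_B\eta_B$.

The map $i_\Sigma$ has a left homotopy inverse. Indeed, $(\mathbb R\times S^2)^+$ is $S^3$ with its poles identified. The composite $S^3\to(\mathbb R\times S^2)^+\to(\mathbb R\times\mathbb R^2)^+$ collapses an arc, so it is a based homotopy equivalence. Hence every $i_B$ is left invertible, and naturality of $\zeta$ gives
$$\eta_B\,\phi=(\phi\otimes1_{\Sigma^2})\,\eta_C\tag{3.3}$$
for every $\phi\in\mathsf H(C,B)$ between suspensions.

**Step 3: some $\alpha\in\mathsf H(\Sigma^3,\Sigma)$ induces an isomorphism on $K_1$.**

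Let $E=(\mathcal Z^{\otimes\mathbb Z}\rtimes\mathbb Z)\otimes\mathcal Z$, formed with the Bernoulli shift, and let $u\in E$ be the implementing unitary. Nonzero powers of the shift are outer, since an inner automorphism almost fixes distant tensor factors. So $E$ is simple [Ki]. It is nuclear, satisfies the UCT, and has a tracial state. The Pimsner–Voiculescu sequence gives $K_0(E)=\mathbb Z[1]$.

By (T4), there are unital embeddings $C(S^3)\to E$ and $E\to\mathcal Z$, the first sending $\beta_3$ to $[u]$. The dual action gives a homomorphism $E\to C(\mathbb T,E)$ with $u\mapsto zu$. Since $K_1(\mathcal Z)=0$, the composite
$$\psi:\Sigma^3\subset C(S^3)\to E\to C(\mathbb T,E)\to C(\mathbb T,\mathcal Z)$$
sends $\beta_3$ to the generator $[z]$.

Regard $\psi$ as a loop $(\psi_z)_{z\in\mathbb T}$ in $\operatorname{Hom}(\Sigma^3,\mathcal Z)$. The loop
$$z\mapsto\psi_z\oplus\big(\psi_1\circ(\rho\otimes\mathrm{id}_{\Sigma^2})\big)$$
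has the same effect on $K_1$, and its value at $z=1$ is null-homotopic. It is therefore freely homotopic to a loop based at $0$. Such a loop is a homomorphism $\Sigma^3\to\Sigma\otimes M_2\otimes\mathcal Z$, and Step 1 turns it into the required $\alpha$.

**Step 4: conclusion.**

After changing the sign of $\alpha$ if necessary, (3.1) gives $\alpha\eta=1$. The morphisms $1_{\Sigma^2}\otimes\eta$ and $\eta\otimes1_{\Sigma^2}$ differ by even permutations of coordinates, so they are equal. By (3.3),
$$\eta\alpha=(\alpha\otimes1_{\Sigma^2})\,\eta_{\Sigma^3}=(\alpha\eta)\otimes1_{\Sigma^2}=1 .$$
This proves the homotopy equivalence. Together with (3.1), it gives the bijection for odd $n$.

Moreover, $(\eta_B)$ is now a natural isomorphism. So $-\otimes\Sigma^2$, and hence $-\otimes\Sigma$, is fully faithful on suspensions. Suspending once reduces even $n$ to odd $n$. ∎

## 4. The lower bound in Theorem A

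If $d(X;A)=0$, the partitions of unity in (T1) consist of projections. Their supports are clopen, so $\dim X=0$. This gives the lower bound 1.

Now let $d(X;A)\le n$, and take $k,P,O,h$ as in the definition of $\kappa$. Put $X'=X\times P$, $F=X'\setminus O$ and $N=n+k$. View $h$ as a map $(X',F)\to(S^{N+1},*)$, where $S^{N+1}$ is the Euclidean unit sphere.

Tensoring commutative approximants with $C(P)$ shows that $d(X';A)\le N$. By (T1), there is a commuting partition of unity $(a_i)$ in $C(X',A)$ such that any $N+2$ of the $a_i$ have product zero, and each set $h(\{a_i\ne0\})$ has diameter less than $1/2$. Discard zero elements. Choose $x_i$ with $a_i(x_i)\ne0$, taking $x_i\in F$ whenever possible.

Let $T$ be the spectrum of the commutative algebra generated by $C(X')$ and the $a_i$. Its points are pairs $(x,w)$, where $x\in X'$ and $w$ lies in the $N$-skeleton of a simplex. If $w_i>0$, then $a_i(x)\ne0$. Let $\pi$ and $\varpi$ be the two projections, and define
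$$g:\varpi(T)\to S^{N+1},\qquad g(w)=\frac{\sum w_ih(x_i)}{|\sum w_ih(x_i)|}.$$
On $T$ we have $|h(x)-\sum w_ih(x_i)|<1/2$, and $g(w)=*$ whenever $x\in F$. So $h\pi\simeq g\varpi$ relative to $\pi^{-1}F$.

Since $\dim\varpi(T)\le N$, the map $g$ is null-homotopic relative to $\varpi(\pi^{-1}F)$. Hence $h^*\beta_{N+1}$ vanishes in $K^*(\pi^{-1}O)$. The inclusion $C_0(O)\to C_0(O,A)$ factors through $C_0(\pi^{-1}O)$. By (T5), $h^*\beta_{N+1}\otimes[1_A]=0$. ∎

## 5. The upper bound in Theorem A

Fix a unital $\mathcal Z$-stable algebra $A$, an integer $n\ge1$, and a set $V$ of even cardinality $m>n+2$. For $\sigma\subset V$, let $\Delta_\sigma\subset\mathbb R^V$ be the simplex spanned by $\sigma$, and let $W_\sigma$ be its $n$-skeleton. A homomorphism on $C(W_V)$ is *supported in* $W_\sigma$ if it factors through $C(W_\sigma)$.

We attach a single K-theory class to each partition of unity $f:X\to\Delta_V$. We then show that its vanishing allows $f$ to be replaced by a homomorphism $C(W_V)\to C(X,A)$.

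### 5.1. The obstruction class

Put
$$P=\{z\in[0,2]^V:\text{at least }n+2\text{ coordinates of }z\text{ vanish}\},$$
$$P_\sigma=\{z\in P:\ z_i<2\text{ for all }i,\ \ z_j>0\text{ for all }j\notin\sigma\}.$$
Then $P$ is a compact polyhedron of dimension $m-n-2$. Each $P_\sigma$ is open in $P$, and $P_\sigma\cap P_{\sigma'}=P_{\sigma\cap\sigma'}$. If $|\sigma|\le n+1$, then $P_\sigma=\emptyset$. If $|\tau|=n+2$, then $P_\tau=\{0\}^\tau\times(0,2)^{V\setminus\tau}$.

Define
$$q:\Delta_V\times P\to\mathbb R^V/\mathbb R(1,\dots,1)\cong\mathbb R^{m-1},\qquad q(a,z)=[a+z].$$
Suppose $q(a,z)=0$, so that $a+z=(c,\dots,c)$. Then $c>0$ because $a\ne0$, and $c\le1$ because some $z_j$ vanishes. Hence $(a,z)$ lies in the open set
$$O=\{(a,z):z_i<2\text{ and }a_i+z_i>0\text{ for all }i\}=\{(a,z):z\in P_{\operatorname{supp}a}\}.$$
By compactness, there is $\varepsilon>0$ with $|q|\ge\varepsilon$ off $O$.

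Since $m-1$ is odd, there is a map $b:\mathbb R^{m-1}\to U(r)$ that equals 1 outside the open $\varepsilon$-ball and represents $\beta_{m-1}$. Put
$$\Theta(a)(z)=b(q(a,z)).$$
For $a\in\Delta_\sigma$, we have $\Theta(a)\in\mathcal U(C_0(P_\sigma)\otimes M_r)$. In particular, $\Theta=1$ on $W_V$.

For a map $f:X\to\Delta_V$, let $O_f=(f\times\mathrm{id})^{-1}(O)\subset X\times P$, and define
$$o(f)=[(\Theta\circ f)\otimes1_A]\in K_1(C_0(O_f)\otimes A).$$
This is the image of $h^*\beta_{m-1}\otimes[1_A]$ for a based map $h:O_f^+\to S^{m-1}$. Since $m-1=n+\dim P+1$,
$$\kappa(X;K_0(A),[1_A])\le n\quad\Longrightarrow\quad o(f)=0.\tag{5.1}$$

For $v\in\sigma$, let $T(\sigma,v)$ be the set of $\tau\subset\sigma$ with $v\in\tau$ and $|\tau|=n+2$. Put $K_\sigma=K_0(C_0(P_\sigma)\otimes A)$.

**Lemma 5.1.**

(a) *For every C\*-algebra $B$, the inclusions induce an isomorphism*
$$\bigoplus_{\tau\in T(\sigma,v)}K_*(C_0(P_\tau)\otimes B)\cong K_*(C_0(P_\sigma)\otimes B).$$
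*In particular, $K_\sigma\to K_V$ is injective.*

(b) *Inside $K_V$, we have $\bigcap_{j\in V}K_{V\setminus j}=0$.*

*Proof.* (a) The sets $P_\tau$ are disjoint and open. Their complement in $P_\sigma$ consists of the points with at least $n+2$ zero coordinates in $\sigma\setminus v$. On this complement the coordinate $z_v\in[0,2)$ is unconstrained, so its $C_0$-algebra is a cone. Apply the six-term exact sequence.

(b) Fix $v\in V$, and write an element of the intersection as $\xi=\sum_\tau\xi_\tau$ using (a). Given $\tau\in T(V,v)$, consider the closed subset
$$L=\{z\in P_V:z_i=0\text{ for all }i\in\tau\setminus v\}.$$
It contains $P_\tau$ and misses $P_{\tau'}$ for all other $\tau'\in T(V,v)$. As in (a), $C_0(L\setminus P_\tau)$ is a cone. So $\xi|_L=0$ if and only if $\xi_\tau=0$.

For $j\in\tau\setminus v$, the set $L$ misses $P_{V\setminus j}$. Since $\xi\in K_{V\setminus j}$, we get $\xi|_L=0$. ∎

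### 5.2. Homomorphisms and null-homotopies

We write $\Theta(a)$ also for $\Theta(a)\otimes1_A$. For nonempty $\sigma$, define
$$\mathcal U_\sigma=\mathcal U(C_0(P_\sigma)\otimes M_r\otimes A),$$
$$G_\sigma=\{(a,\gamma):a\in\Delta_\sigma,\ \gamma\text{ a path in }\mathcal U_\sigma\text{ from }\Theta(a)\text{ to }1\},$$
$$H_\sigma=\Delta_\sigma\times\operatorname{Hom}_1(C(W_\sigma),A).$$
Here $\operatorname{Hom}_1$ is the space of unital homomorphisms with the point-norm topology. All three spaces increase with $\sigma$. Define $\Lambda:H_\sigma\to G_\sigma$ by
$$\Lambda(a,\phi)=(a,\gamma),\qquad\gamma(t)=(\mathrm{id}\otimes\phi)\big(w\mapsto\Theta((1-t)a+tw)\big).$$
This map is continuous and commutes with the inclusions.

For $v\in W_\sigma$, the formula
$$(a,\gamma)\mapsto\big(a,\ t\mapsto\gamma(t)\,\Theta((1-t)a+tv)^*\big)\tag{5.2}$$
defines a homeomorphism $G_\sigma\cong\Delta_\sigma\times\Omega\,\mathcal U_\sigma$, where $\Omega$ denotes based loops. By (T2), this identifies $\pi_0G_\sigma$ with $K_\sigma$. The identification is independent of $v$, because $W_\sigma$ is path connected. It is therefore compatible with the inclusions.

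Let $G^0_\sigma$ be the path component corresponding to $0$, and put $G^0_\emptyset=\emptyset$. Lemma 5.1(a) gives $G^0_\sigma=G_\sigma\cap G^0_V$, so
$$G^0_\sigma\cap G^0_{\sigma'}=G^0_{\sigma\cap\sigma'}.\tag{5.3}$$
Let $H^0_\sigma$ be the path component of $H_\sigma$ containing the points $(a,\mathrm{ev}_w)$ for $w\in W_\sigma$. Then $\Lambda(H^0_\sigma)\subset G^0_\sigma$.

**Lemma 5.2.** *The map $\Lambda:H^0_\sigma\to G^0_\sigma$ is a weak homotopy equivalence.*

*Proof.* If $|\sigma|\le n+1$, both spaces are contractible. Otherwise fix a vertex $v\in\sigma$ and use $(v,\mathrm{ev}_v)$ as base point. Let $k\ge1$ and $B=\Sigma^k\otimes A$. By (5.2) and (T2),
$$\pi_kH^0_\sigma=[C_0(W_\sigma\setminus v),B],\qquad\pi_kG^0_\sigma=K_1(\Sigma\otimes C_0(P_\sigma)\otimes B).$$

The map $\bigvee_{\tau\in T(\sigma,v)}W_\tau\to W_\sigma$ is a based homotopy equivalence. Indeed, collapsing the contractible union of the faces containing $v$ turns both sides into the same wedge of $n$-spheres. By (3.2), the inclusions induce an isomorphism $\bigoplus_\tau\pi_kH^0_\tau\cong\pi_kH^0_\sigma$. By Lemma 5.1(a), they also induce $\bigoplus_\tau\pi_kG^0_\tau\cong\pi_kG^0_\sigma$. So we may assume that $\sigma=\tau$ has $n+2$ elements.

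Now $W_\tau=\partial\Delta_\tau\cong S^n$, and $\Lambda_*[\phi]=(\mathrm{id}\otimes\phi)_*\xi$. Here
$$\xi\in K^1\big((0,1)\times P_\tau\times(W_\tau\setminus v)\big)$$
is the class of the unitary $(t,z,w)\mapsto b\big(q((1-t)v+tw,z)\big)$. We claim that $\xi$ is a generator.

The unitary equals 1 unless $w$ is in the open face opposite $v$. On $(0,1)$ times this face, $(t,w)\mapsto(1-t)v+tw$ is a homeomorphism onto the interior of $\Delta_\tau$. Next, $q$ is affine and injective on the $(m-1)$-dimensional convex set $\Delta_\tau\times\overline{P_\tau}$. It vanishes at the interior point with $a_i=z_j=1/(n+2)$ for $i\in\tau$ and $j\notin\tau$. The boundary of this convex set misses $O$, so the image of its interior contains the open $\varepsilon$-ball. Thus $\xi$ is the Bott class of an open ball, extended by 1, which proves the claim.

Consequently $\xi$ is the product of $\beta_n$ with a Bott generator for $(0,1)\times P_\tau$. Up to a Bott isomorphism, $\Lambda_*$ is therefore the map $\phi\mapsto\phi_*\beta_n$. This is bijective by Theorem D. ∎

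**Lemma 5.3.** *Let $Y$ be a finite CW complex with subcomplexes $Y_\sigma$, $\sigma\subset V$, such that $Y_V=Y$ and $Y_\sigma\cap Y_{\sigma'}=Y_{\sigma\cap\sigma'}$. Suppose that a map $s:Y\to G_V$ satisfies $s(Y_\sigma)\subset G^0_\sigma$ for all $\sigma$. Then there is a unital homomorphism $\phi:C(W_V)\to C(Y,A)$ such that $\mathrm{ev}_y\phi$ is supported in $W_\sigma$ whenever $y\in Y_\sigma$.*

*Proof.* We construct, cell by cell, a map $\tilde s:Y\to H_V$ and a homotopy $\Lambda\tilde s\simeq s$. They are required to carry $Y_\sigma$ into $H^0_\sigma$ and $G^0_\sigma$ respectively.

Given a cell, let $\sigma$ be the smallest set for which $Y_\sigma$ contains it. By induction, the data on its boundary take values in $H^0_\sigma$ and $G^0_\sigma$. They extend over the cell by Lemma 5.2 and the homotopy extension and lifting property of weak equivalences [May, Chapter 10]. The second component of $\tilde s$ is the required $\phi$. ∎

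**Proposition 5.4.** *Let $X$ be a compactum, and let $f:X\to\Delta_V$ satisfy $o(f)=0$. Then there is a unital homomorphism $\phi:C(W_V)\to C(X,A)$ such that each $\mathrm{ev}_x\phi$ is supported in $W_{\operatorname{supp}f(x)}$.*

*Proof.* Embed $X$ in $\Delta_V\times[0,1]^{\mathbb N}$ with first coordinate $f$. Write it as a decreasing intersection of sets $Y_i\times[0,1]^{\{i+1,i+2,\dots\}}$, where $Y_i\subset\Delta_V\times[0,1]^i$ is a compact polyhedron. By continuity of K-theory, the obstruction class of the projection $Y_i\to\Delta_V$ vanishes for some $i$. A solution over $Y_i$ pulls back to $X$.

Treating components separately, we may therefore assume that $X=Y$ is a connected finite simplicial complex and that $f$ is affine on simplices. Then each $Y_\sigma=f^{-1}(\Delta_\sigma)$ is a subcomplex.

If $Y_{V\setminus j}=\emptyset$ for some $j$, let $\phi$ be evaluation at the vertex $j$. So assume that every $Y_{V\setminus j}$ is nonempty.

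By (T2), there is a path from $\Theta\circ f$ to 1 in $\mathcal U(C_0(O_f)\otimes M_r\otimes A)$. The slice of $O_f$ over $y$ is $P_{\operatorname{supp}f(y)}$. So this path defines a map $s:Y\to G_V$ with $s(Y_\sigma)\subset G_\sigma$.

Since $Y$ is connected, the class of $s(y)$ in $\pi_0G_V=K_V$ is constant. It belongs to every $K_{V\setminus j}$, so it is zero by Lemma 5.1(b). Thus $s(Y_\sigma)\subset G^0_\sigma$, and Lemma 5.3 applies. ∎

### 5.3. Completion of the proof

Suppose that $n=\max\{1,\kappa(X;K_0(A),[1_A])\}$ is finite. Let $\mathcal F\subset C(X)$ be finite and let $\delta>0$. Choose a scalar partition of unity $f=(f_i)_{i\in V}$ and points $x_i$ such that $|F(x)-F(x_i)|\le\delta$ whenever $F\in\mathcal F$ and $f_i(x)>0$. Add zero functions to make $|V|$ even and larger than $n+2$.

By (5.1), Proposition 5.4 gives a homomorphism $\phi$. Let $a_i$ be the image of the $i$th coordinate function. Then $a_i(x)=0$ whenever $f_i(x)=0$, so
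$$\Big\|F-\sum_iF(x_i)a_i\Big\|\le\delta\qquad(F\in\mathcal F).$$
The image of $\phi$ is commutative of dimension at most $n$. Hence $d(X;A)\le n$, and Theorem A is proved. ∎

## 6. Proof of Theorem B

### 6.1. AF algebras

Let $A$ be a simple unital infinite-dimensional AF algebra. For a nonzero projection $e\in A$, the corner $eAe$ is $\mathcal Z$-stable and has pointed $K_0$-group $(K_0(A),[e])$.

A subalgebra of $C(X,A)$ that almost contains $e$ contains it exactly after conjugation by a unitary close to 1. Passing to corners gives $d(X;eAe)\le\operatorname{sd}C(X,A)$. The classes $[e]$ generate $K_0(A)$, so Theorem A gives the lower bound.

Conversely, let $n<\infty$ be the right-hand side in Theorem B. A finite subset of $C(X,A)$ is approximately contained in $C(X)\otimes\bigoplus_iM_{k_i}$ for some finite-dimensional subalgebra $\bigoplus_iM_{k_i}\subset A$. Let $e_i$ be a minimal projection of $M_{k_i}$, so that $\bigoplus_iM_{k_i}\otimes e_iAe_i\subset A$.

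By Theorem A, $C(X)\otimes e_i$ is approximated by commutative subalgebras $C_i\subset C(X,e_iAe_i)$ of dimension at most $n$. The algebras $\bigoplus_iM_{k_i}\otimes C_i$ give the required approximations.

### 6.2. The Jiang–Su algebra

Dimension drop algebras contribute an extra interval. The next lemma removes it.

**Lemma 6.1.** *If $Y$ is a finite simplicial complex of dimension at most $n$, where $n\ge1$, then $\operatorname{sd}C(Y,\mathcal Z)\le n$.*

*Proof.* It suffices to approximate a finite set $\mathcal F\subset C(Y)\otimes D$, where $D\subset C([0,1],M_k)$ is a dimension drop algebra with a unital embedding $\iota:D\to\mathcal Z$.

Subdivide $Y$ and choose $0=t_0<\dots<t_l=1$ so that each $F\in\mathcal F$ varies by at most $\delta$ on each prism $e\times[t_{i-1},t_i]$, where $e$ is a simplex. Let $R$ be the algebra of restrictions of elements of $C(Y)\otimes D$ to
$$K=(Y^{(n-1)}\times[0,1])\cup(Y\times\{t_0,\dots,t_l\}).$$
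Then $R$ is subhomogeneous of dimension at most $n$. We construct $\Psi:R\to C(Y,\mathcal Z)$ with
$$\|\Psi(F|_K)-(\mathrm{id}\otimes\iota)(F)\|\le3\delta\qquad(F\in\mathcal F).$$

*A deformation of $\iota$.* Let $I_i$ be the open first half of $(t_{i-1},t_i)$. The hereditary subalgebra of $\mathcal Z$ generated by $\iota(C_0(I_i)\otimes M_k)$ has the form $E_i\otimes M_k$, and $\iota$ restricts to a map $\psi_i\otimes\mathrm{id}$. The algebra $E_i$ is $\mathcal Z$-stable with $K_1(E_i)=0$. By (T2), there is a homotopy $\psi_i^s:C_0(I_i)\to E_i$ with $\psi_i^1=\psi_i$ and $\psi_i^0=0$.

Let $D'\subset D$ consist of the functions that take equal values at the two ends of each $I_i$. Write $g\in D'$ uniquely as $g=\bar g+\sum_ig_i$, where $\bar g$ is constant on each $I_i$ and $g_i\in C_0(I_i)\otimes M_k$. Put
$$\iota_s(g)=\iota(\bar g)+\sum_i(\psi_i^s\otimes\mathrm{id})(g_i).$$
The algebras $E_i\otimes M_k$ are mutually orthogonal, and $\iota(\bar g)$ acts on the $i$th as the constant matrix $\bar g|_{I_i}$. So $\iota_s$ is a homomorphism on $D'$. It satisfies $\iota_1=\iota$, $\iota_0(g)=\iota(\bar g)$, and
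$$\|\iota_s(g)-\iota(g)\|\le2\max_i\|g_i\|.$$

*Construction of $\Psi$.* For $y\in Y^{(n-1)}$, put $\Psi_y(F)=\iota(F(y,\cdot))$.

Let $e$ be an $n$-simplex. Call a path $\omega:[0,1]\to K$ *admissible* if $\omega(t_i)\in e\times\{t_i\}$ and $\omega([t_{i-1},t_i])\subset e\times[t_{i-1},t_i]$ for all $i$. Then $F\mapsto F\circ\omega$ maps $R$ into $D$.

Fix $y_0\in\partial e$. We deform the family of paths $\omega_y(t)=(y,t)$, $y\in\partial e$, through admissible paths. First drag each point $\omega_y(t_i)$ to $(y_0,t_i)$ along a segment in $e\times\{t_i\}$. Then append to the $i$th piece the segment $\{y_0\}\times[t_{i-1},t_i]$, traversed backwards and then forwards.

After reparametrization we obtain paths $\omega'_y$ that are loops at $(y_0,t_{i-1})$ on $\overline{I_i}$ and are independent of $y$ elsewhere. Thus $F\circ\omega'_y\in D'$, and $\iota_0(F\circ\omega'_y)$ is independent of $y$.

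This deformation, followed by the homotopy $\iota_s$, is a null-homotopy of $\Psi|_{\partial e}:\partial e\to\operatorname{Hom}(R,\mathcal Z)$. Every homomorphism occurring in it sends $F|_K$ to within $3\delta$ of $\iota(F(y',\cdot))$, for all $F\in\mathcal F$ and $y'\in e$. Use it to extend $\Psi$ over $e$. ∎

Now let $n=d(X;\mathcal Z)<\infty$. By (T3), a finite subset of $C(X,\mathcal Z)$ is approximately contained in $C(X)\otimes\mathcal Z_1\otimes1$, for a factorization $\mathcal Z=\mathcal Z_1\otimes\mathcal Z_2$ into copies of $\mathcal Z$.

Apply §5.3 with $A=\mathcal Z_2$. The finite set is then approximately contained in a homomorphic image of $C(W_V)\otimes\mathcal Z_1$. Lemma 6.1 gives $\operatorname{sd}C(X,\mathcal Z)\le n$. The reverse inequality is immediate, and $\kappa(X;\mathbb Z,g)\le\kappa(X;\mathbb Z,1)$ for all $g$. Theorem B now follows from Theorem A. ∎

## 7. Proof of Theorem C

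Cohomology in this section is Čech cohomology.

### 7.1. The rational case

We use these standard facts [Dr]:

- $\dim_{\mathbb Q}X\le n$ if and only if $H^{n+1}_c(O;\mathbb Q)=0$ for all open $O\subset X$;
- $\dim_{\mathbb Q}(X\times P)\le\dim_{\mathbb Q}X+\dim P$ for a compact polyhedron $P$;
- $\dim_{\mathbb Q}X\ge1$ if $\dim X\ge1$.

Suppose $\dim_{\mathbb Q}X\le n$. Every class $h^*\beta_{n+k+1}$ in the definition of $\kappa$ then has zero Chern character, so it is torsion. Hence $\kappa(X;\mathbb Q,g)\le n$ for all $g\in\mathbb Q$.

Suppose instead that $\dim_{\mathbb Q}X>n$, and choose a nonzero class in some $H^{n+1}_c(O;\mathbb Q)$. If $n+1$ is even, suspend it to $O\times(0,1)\subset X\times[0,1]$, so that its degree is odd.

By Serre's theorem [Se], every rational cohomology class of odd degree on a finite complex has a nonzero multiple pulled back from the fundamental class of a sphere. By continuity, the same holds on compacta. We obtain a map $h$ for which $h^*\beta$ has infinite order. Then $h^*\beta\otimes g\ne0$ for every $g\in G$ of infinite order, so $\kappa(X;G,g)>n$. Theorems A and B now give (1).

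When $\dim_{\mathbb Q}X=1$, the approximants in §6.1 are inductive limits of finite direct sums of algebras $M_k(C(\Gamma))$, with $\Gamma$ a finite graph. These building blocks are semiprojective. A separable algebra locally approximated by limits of semiprojective building blocks is itself such a limit [Th, §3]. This proves the claim about $C(X,\mathcal Q)$ in the introduction.

### 7.2. Low dimensions

By Theorem B, it remains to study $d(X;\mathcal Z)$. Let $\dim X=j+1$ with $1\le j\le4$. There are a closed set $F\subset X$ and a map $g:F\to S^j$ that does not extend to $X$. By Hopf's extension theorem, $g^*[S^j]\in H^j(F;\mathbb Z)$ does not extend either.

Extend $g$ to a map $X\to D^{j+1}$ and collapse the boundary. This gives $h:(X\setminus F)^+\to S^{j+1}$ with $h^*\beta_{j+1}=\pm\partial(g^*\beta_j)$. If this class were zero, $g^*\beta_j$ would extend to $X$.

For $j\le4$, there is a natural map $K^j\to H^j(-;\mathbb Z)$ taking $\beta_j$ to a generator: use $c_1$ or $c_2$, after suspending if $j$ is odd. So $g^*[S^j]$ would extend, a contradiction. Thus $\kappa(X;\mathbb Z,1)>j$, and $d(X;\mathcal Z)=\dim X$.

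For $j=1$ the argument needs only $\dim X\ge2$, because $S^1=K(\mathbb Z,1)$. This proves the last assertion of (3).

The invariant $d$ does not increase on passing to closed subsets. A finite-dimensional compactum has closed subsets of every smaller dimension. Hence
$$d(X;\mathcal Z)\ge\min\{\dim X,5\}\qquad\text{if }\dim X<\infty.\tag{7.1}$$

### 7.3. Inverse limits

Both examples are inverse limits $X=\varprojlim(X_i,p_i)$ of compact polyhedra. At each stage, before constructing $X_{i+1}$, we triangulate $X_i$ so finely that the images of its simplices in every $X_j$, $j\le i$, have diameter less than $1/i$. We view $X_i$ as a subcomplex of some $\Delta_V$, with $V$ as in §5.

We will arrange the following condition for every $i$.

$(*)_n$ There is a unital homomorphism $\phi_i:C(X_i^{(n)})\to C(X_{i+1},\mathcal Z)$ such that each $\mathrm{ev}_y\phi_i$ is supported in a simplex containing $p_i(y)$.

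If $F\in C(X_i)$ varies by at most $\delta$ on each simplex, then $\|\phi_i(F|_{X_i^{(n)}})-F\circ p_i\|\le\delta$. So $(*)_n$ implies $d(X;\mathcal Z)\le n$.

### 7.4. The six-dimensional example

The group $SU(3)$ has cells in dimensions $0,3,5,8$. By Bott's theorem, a generator of $\pi_5(SU(3))=\pi_5(U)$ has Hurewicz image twice a generator. Let $L\supset S^5$ be a simplicial mapping cylinder of a representative with values in a simplicial model of the 5-skeleton. Then $\dim L=6$, the class $\beta_5$ extends over $L$, and $S^5$ bounds in $L$ modulo 2.

Choose a map $L\to\Delta^6$ that identifies $S^5$ piecewise linearly with the boundary and sends everything else into the interior.

Put $X_1=S^6$. Obtain $X_{i+1}$ by replacing each 6-simplex of $X_i$ with a copy of $L$, and let $p_i$ be the resulting map. Every mod 2 six-cycle lifts, so $p_i^*$ is injective on $H^6(-;\mathbb Z/2)$. Hence $H^6(X;\mathbb Z/2)\ne0$ and $\dim X=6$.

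Take $n=5$, $A=\mathcal Z$ and $f=p_i$. Then $O_f$ is the disjoint union of the sets $(L\setminus S^5)\times P_\tau$, where $\tau$ runs over the 6-simplices of $X_i$. On each of these, $o(f)$ is, up to sign, the product of $f^*\beta_6$ with a Bott class. But $f^*\beta_6=\pm\partial\beta_5=0$, since $\beta_5$ extends over $L$.

Proposition 5.4 gives $(*)_5$. Together with (7.1), this shows that $d(X;\mathcal Z)=5$ and proves (2).

### 7.5. The infinite-dimensional example

Let $M$ be a polyhedron homotopy equivalent to $S^3\cup_2e^4$. It is 2-connected with finite homotopy groups, so it is its own profinite completion. We use two results.

- McGibbon [Mc]: if $E$ is a connected infinite loop space with torsion fundamental group, then the space of based maps from $E$ to the profinite completion of a finite nilpotent complex is weakly contractible.
- Sullivan [Su]: a map from a CW complex to a connected space with finite homotopy groups is null-homotopic if its restriction to every finite subcomplex is.

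Put $X_1=M$. Suppose that $X_i$ has been constructed and that the composite $g_i:X_i\to M$ is essential. Use the spaces $G^0_\sigma$ of §5 with $n=2$ and $A=\mathcal Z$.

By (5.2), (T2) and Bott periodicity, each nonempty $G^0_\sigma$ is weakly equivalent to a connected infinite loop space. Since $m-4$ is even, Lemma 5.1(a) gives
$$\pi_1G^0_\sigma=K_1(C_0(P_\sigma)\otimes\mathcal Z)=\bigoplus_\tau K^1(\mathbb R^{m-4})=0 .$$

Let $E_\sigma$ be the realization of the singular complex of $G^0_\sigma$. By (5.3), these subcomplexes of $E_V$ satisfy $E_\sigma\cap E_{\sigma'}=E_{\sigma\cap\sigma'}$. Let $E$ be the union of the $E_\sigma$ over the simplices $\sigma$ of $X_i$. Let $s:E\to G_V$ be the canonical map, and let $p:E\to X_i$ be its first component. Then $p(E_\sigma)\subset\Delta_\sigma$.

By McGibbon's theorem, each map $p^*:\operatorname{Map}(\Delta_\sigma,M)\to\operatorname{Map}(E_\sigma,M)$ is a weak equivalence. Mapping spaces turn unions of subcomplexes into homotopy pullbacks. By induction on the number of simplices, $p^*:\operatorname{Map}(X_i,M)\to\operatorname{Map}(E,M)$ is a weak equivalence. So $g_ip$ is essential. By Sullivan's result, it is essential on some finite subcomplex $Y\subset E$.

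Apply Lemma 5.3 to $s|_Y$, with $Y_\sigma=Y\cap E_\sigma$. Choose a compact polyhedron $X_{i+1}$ with a homotopy equivalence to $Y$, and let $p_i$ be its composite with $p$. Then $g_{i+1}=g_ip_i$ is essential. Pulling back the homomorphism from Lemma 5.3 gives $(*)_2$.

The limit therefore satisfies $d(X;\mathcal Z)\le2$. The map $X\to M$ is essential, since otherwise some $g_i$ would be null-homotopic. As $M$ is 2-connected, $\dim X\ge3$. Now (7.1) forces $\dim X=\infty$, and §7.2 gives $d(X;\mathcal Z)=2$. This proves (3). ∎
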